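\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of the limit theorems for\\ long-range last-passage percolation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each pair of integers $i<j$ by a directed edge with probability $p\in(0,1]$, give the edges i.i.d.\ positive weights, and let $w_{0,n}$ be the weight of the heaviest path from $0$ to $n$. Foss, Martin and Schmidt proved a strong law for $w_{0,n}$ when the weights have two moments, and a functional central limit theorem when they have three. We give a short, self-contained proof under the same hypotheses and with the same formula for the variance. The difficult step has been to show that a renewal cycle has square-integrable length and weight. We obtain both facts at once from Chebyshev's inequality and the converse of the classical central limit theorem. We also give a short proof of their scaling limit for weights with a regularly varying tail of index less than two.

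\medskip\noindent
\textsc{Mathematics Subject Classification: 60K35, 05C80, 60F17}
\end{abstract}

\section{Introduction}

This paper concerns heaviest paths in a random directed graph on $\ZZ$. Fix $p\in(0,1]$. Each edge $(i,j)$ with $i<j$ is present with probability $p$ and is assigned a copy $v_{i,j}$ of a random variable $v>0$ with distribution function $F$, all these choices being independent. Put $u_{i,j}=v_{i,j}$ if the edge is present and $u_{i,j}=-\infty$ if not, and write $u$ for a variable with this law. The passage times are $w_{i,i}=0$ and
\[
w_{i,j}=\max_{i=i_0<i_1<\dots<i_l=j}\ \sum_{k=1}^{l}u_{i_{k-1},i_k},\qquad i<j .
\]
For constant weights this is the longest path problem in the Barak--Erd\H{o}s graph, for which limit theorems were proved in \cite{FK03,DFK}. The survey \cite{FKMR} describes the history and the applications.

General weights were treated by Foss, Martin and Schmidt \cite{FMS}. They found renewal points which cut the heaviest path into i.i.d.\ cycles, and deduced a strong law when $\EE[v^2]<\infty$ and a functional central limit theorem when $\EE[v^3]<\infty$. Most of the work lies in bounding the second moments of a cycle (Lemma 3.9 to Proposition 3.14 of \cite{FMS}). For its length they use two further renewal processes with exponential moment estimates, an algorithm that searches for a renewal point, and a bound from queueing theory. For its weight they then expand over pairs of edges and apply a correlation inequality. The streamlined account of Foss and Konstantopoulos \cite{FK18} keeps the auxiliary processes and the search algorithm. An exploration procedure also underlies the recent work of Chatterjee and Dey \cite{CD} on a first-passage analogue.

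We keep the renewal points of \cite{FMS}, since the central limit theorem is stated in terms of them, but need none of these further constructions. Consider two non-decreasing processes: the number $N(t)$ of renewal points in $[0,t)$, and a random walk $S(t)$ which dominates the passage time. Both have variance $O(t)$; for $N$ this takes only a union bound. By Chebyshev's inequality, the value of $S$ at the $k$th renewal point therefore has fluctuations of order at most $\sqrt k$. But this value is, up to an initial term, a sum of $k$ i.i.d.\ variables, one for each cycle, and such a sum can have fluctuations this small only if its terms have finite variance. Each term dominates both the weight of its cycle and a multiple of its length, so the moment problem is solved. In addition, a greedy path replaces the theory of strongly connected points from \cite{DFK}, so that $p=1$ and $p<1$ are handled together.

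Several ingredients come from earlier work. The regeneration argument and the product formula in Section \ref{sec:renewal} are from \cite{FMS}, and are reproved here. The walk $S$ is a variant of a bound in their proof of the strong law. Positive correlation is used to produce renewal points in \cite{FK18}. The passage from tightness to finite cycle variance is a known way of proving \emph{necessary} conditions for regenerative central limit theorems; see \cite{GW,BLL}. Our contribution is to use it, through $N$ and $S$, to verify the sufficient ones.

When the tail of $v$ is regularly varying with index less than two, \cite{FMS} obtains a scaling limit by adapting the order-statistics estimates of Hambly and Martin \cite{HM}. We follow their plan of keeping only the heaviest edges, but bound the remainder by a single integral of $\sqrt{1-F}$, in the manner of Martin \cite{Mar}. The results of \cite{FMS} on the longest edge of a geodesic and on length-dependent edge probabilities are not considered here.

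Section \ref{sec:results} states the theorems. The strong law and the central limit theorem are proved in Section \ref{sec:finite}. The heavy-tailed limit is proved in Section \ref{sec:infinite}, which is independent of Section \ref{sec:finite}. Only textbook results are quoted without proof.

\section{Main results}\label{sec:results}

\subsection{Weights with finite variance}

We write $x^+=\max(x,0)$. The first result is Theorem 2.1 of \cite{FMS}.

\begin{theorem}\label{SLLN}
Let $\EE[v^2]<\infty$. For some constant $C\in(0,\infty)$ we have $w_{0,n}/n\to C$ almost surely and $w_{0,n}^+/n\to C$ in $\mathcal L^1$.
\end{theorem}

To describe the fluctuations, fix any $c$ such that
\begin{equation}\label{c}
0<c<p\,\EE[v]\qquad\text{and}\qquad \PP(u<2c)>0 .
\end{equation}
By Markov's inequality, every $c$ strictly between $p\,\EE[v]/2$ and $p\,\EE[v]$ will do. Say that the edge $(i,j)$ \emph{covers} $x$ if $i<x<j$. As in \cite{FMS}, let
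\begin{align*}
A_x^{--}&=\{w_{i,x}\ge c(x-i)\text{ for all }i<x\},\\
A_x^{-+}&=\{u_{i,j}<c(j-i)\text{ for all }(i,j)\text{ covering }x\},\\
A_x^{++}&=\{w_{x,j}\ge c(j-x)\text{ for all }j>x\},
\end{align*}
and call $x$ a \emph{renewal point} if $A_x=A_x^{--}\cap A_x^{-+}\cap A_x^{++}$ occurs. Put $\lambda=\PP(A_0)$.

\begin{lemma}\label{exist}
If $\EE[v^2]<\infty$ and $c$ satisfies \eqref{c}, then $\lambda>0$, and almost surely there are infinitely many non-negative renewal points.
\end{lemma}

List these points as $0\le\Gamma_0<\Gamma_1<\cdots$. The main theorem is Theorem 2.4 of \cite{FMS}. In it we exclude the deterministic case, where $p=1$ and $v$ is constant.

\begin{theorem}\label{CLT}
Let $\EE[v^3]<\infty$ and let $c$ satisfy \eqref{c}. Then
\[
\sigma^2=\Var\big(w_{\Gamma_0,\Gamma_1}-C(\Gamma_1-\Gamma_0)\big)
\]
is positive and finite, and the processes
\[
\left(\frac{w^+_{0,[nt]}-Cnt}{\lambda^{1/2}\sigma\sqrt n},\ t\ge0\right)
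\]
converge weakly in $D[0,\infty)$ to standard Brownian motion.
\end{theorem}

\begin{remark}
The positive part only serves to make the paths real-valued: $w_{0,m}^+=w_{0,m}$ for all $m\ge\Gamma_0$. The values of $c$ used in \cite{FMS} lie strictly between $\gamma\operatorname{ess\,inf}v$ and $\gamma\EE[v]$, where $\gamma$ is the probability that $0$ is connected to every other vertex. Since $\gamma\le p$, with equality when $p=1$, all of them satisfy \eqref{c}.
\end{remark}

\subsection{Weights with infinite variance}

Write $\bar F=1-F$ and suppose that, for some $s\in(0,2)$,
\begin{equation}\label{RV}
\bar F(tx)/\bar F(x)\to t^{-s}\quad\text{as }x\to\infty,\text{ for all }t>0 .
\end{equation}
Let $b_n=\inf\{x:\bar F(x)\le 1/\binom{n+1}{2}\}$. The limit is the following continuous model. Let $M_1>M_2>\cdots$ be such that the $M_i^{-s}$ are the points of a rate one Poisson process on $(0,\infty)$. Independently, let $Y_1,Y_2,\dots$ be i.i.d.\ intervals, each spanned by two independent uniform points of $[0,1]$. Call a family of intervals, or of edges, \emph{compatible} if their interiors are disjoint, and put
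\[
w=\sup\Big\{\sum_{i\in I}M_i:\ (Y_i)_{i\in I}\text{ is compatible}\Big\}.
\]
The next statement combines Theorems 2.6 and 2.7 of \cite{FMS}.

\begin{theorem}\label{heavy}
Almost surely $w<\infty$. If \eqref{RV} holds, then for every $p\in(0,1]$ we have $p^{-1/s}w_{0,n}/b_n\to w$ in distribution.
\end{theorem}

\section{Proofs for the case $\EE[v^2]<\infty$}\label{sec:finite}

Throughout this section $\EE[v^2]<\infty$ and $c$ satisfies \eqref{c}. We first show that renewal points exist, then prove the strong law, and finally add the third moment and prove the central limit theorem.

\subsection{Proof of Lemma \ref{exist}}\label{sec:renewal}

\begin{lemma}\label{lower}
The probabilities $q_n=\PP(w_{0,n}<cn)$ are less than $1$ and decay exponentially.
\end{lemma}

\begin{proof}
Since $\EE[u^+]=p\,\EE[v]>c$, the nearest-neighbour path gives $1-q_n\ge\PP(u\ge c)^n>0$.

Now grow a path greedily from $0$. For $j=1,2,\dots$, let $\eta_j=u_{g,j}$, where $g<j$ is the current end of the path, and append the edge $(g,j)$ if it is present. As $g$ is determined by edges ending before $j$, the $\eta_j$ are i.i.d.\ copies of $u$, and $\eta_1,\dots,\eta_{n-1}$ are independent of the edges ending at $n$.

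Choose $\theta\in(0,1)$ with $c/\theta<\EE[u^+]$, and let $m=\lceil\theta n\rceil$. If some $j\in[m,n)$ has $\eta_j>0$ and $u_{j,n}>0$, we can follow the greedy path to $j$ and then jump to $n$, so $w_{0,n}\ge\eta_1^++\dots+\eta_m^+$. Hence
\[
q_n\le(1-p^2)^{n-m}+\PP\big(\eta_1^++\dots+\eta_m^+<(c/\theta)m\big).
\]
The last term decays exponentially by Chernoff's bound for the lower tail of a sum of non-negative i.i.d.\ variables.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Harris's inequality \cite{Har} says that increasing functions of independent variables are positively correlated. Passage times are increasing in the $u_{i,j}$, so by Lemma \ref{lower} both $\PP(A_0^{++})$ and $\PP(A_0^{--})$ are at least $\prod_{n\ge1}(1-q_n)>0$. Exactly $l-1$ edges of length $l$ cover $0$, so
\[
\PP(A_0^{-+})=\prod_{l\ge2}\PP(u<cl)^{l-1}.
\]
This is positive, because no factor vanishes and $\sum_l l\,\PP(u\ge cl)<\infty$. The three events depend on disjoint sets of edges, so $\lambda>0$.

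For real $t\ge0$ let $N(t)$ be the number of renewal points in $[0,t)$. The rows $(u_{x,x+l})_{l\ge1}$, $x\in\ZZ$, are i.i.d., so the ergodic theorem gives
\begin{equation}\label{density}
N(t)/t\to\lambda\quad\text{a.s.}
\end{equation}
In particular there are infinitely many non-negative renewal points.
\end{proof}

Note that $N(\Gamma_k)=k$, so that $\Gamma_k/k\to1/\lambda$ a.s.

\subsection{Proof of Theorem \ref{SLLN}}

Define
\[
Z_x=\sup_{y>x}\big(u_{x,y}-c(y-x)\big)^+,\qquad S(t)=\sum_{0\le x<t}(c+Z_x).
\]
The $Z_x$ are i.i.d., and for $r=1,2$,
\begin{equation}\label{Zmom}
\EE[Z_0^r]\le\sum_{l\ge1}\EE\big[((v-cl)^+)^r\big]\le\EE\int_0^{v/c}(v-ct)^r\,dt=\frac{\EE[v^{r+1}]}{c(r+1)}.
\end{equation}
In particular $\mu=c+\EE[Z_0]$ is finite. An edge $(x,y)$ has $u_{x,y}\le c(y-x)+Z_x$, so summing along a path gives
\begin{equation}\label{major}
w_{i,j}\le S(j)-S(i),\qquad 0\le i\le j .
\end{equation}
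To the cycle $[\Gamma_{k-1},\Gamma_k]$, $k\ge1$, attach the three quantities
\[
L_k=\Gamma_k-\Gamma_{k-1},\qquad W_k=w_{\Gamma_{k-1},\Gamma_k},\qquad T_k=S(\Gamma_k)-S(\Gamma_{k-1}).
\]
By the definition of a renewal point and \eqref{major},
\begin{equation}\label{order}
0<cL_k\le W_k\le T_k .
\end{equation}

\begin{lemma}\label{iid}
The triples $(L_k,W_k,T_k)$, $k\ge1$, are i.i.d.
\end{lemma}

\begin{proof}
Fix $x\ge0$. Call $(u_{i,j})_{i<j\le x}$ the past and $(u_{x+i,x+j})_{0\le i<j}$ the future. The events $A_x^{--}$, $A_x^{++}$ and $A_x^{-+}$ depend respectively on the past, the future and the remaining edges. So, conditionally on $A_x$, the past and the future are independent, and the law of the future does not depend on $x$.

Suppose that $A_x$ occurs and $y>x$. The conditions in $A_y$ involving a vertex $i<x$ are then redundant. Indeed $w_{i,y}\ge w_{i,x}+w_{x,y}\ge c(x-i)+w_{x,y}$, and an edge from $i$ that covers $y$ also covers $x$. Hence, on $A_x$, the triple of the cycle starting at $x$ is a function of the future, and this function is the same for all $x$.

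By symmetry, on $A_x$ the renewal points to the left of $x$ are determined by the past. So are the $Z_i$ with $i<x$, because edges covering $x$ contribute nothing to them. Thus on $A_x$ the past determines whether $\Gamma_k=x$ and, if so, the first $k$ triples. It follows that, given $\Gamma_k=x$ and the first $k$ triples, the next triple has a law which depends on none of these data, nor on $k\ge0$.
\end{proof}

An edge $(a,b)$ covering a renewal point $x$ has $u_{a,b}<c(b-a)\le w_{a,x}+w_{x,b}$, so no heaviest path uses it. Setting $L_0=\Gamma_0$ and $W_0=w_{0,\Gamma_0}\ge0$, we get $w_{0,\Gamma_k}=W_0+\dots+W_k$. For an integer $m\ge0$, the first renewal point in $[m,\infty)$ is $\Gamma_{N(m)}$. Passage times are superadditive, and those to or from a renewal point are non-negative. Therefore
\begin{equation}\label{sandwich}
\sum_{k=0}^{N(m)-1}W_k\le w^+_{0,m}\le\sum_{k=0}^{N(m)}W_k,
\qquad
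\sum_{k=0}^{N(m)-1}L_k\le m\le\sum_{k=0}^{N(m)}L_k ,
\end{equation}
and $w^+_{0,m}=w_{0,m}$ for $m\ge\Gamma_0$.

\begin{proof}[Proof of Theorem \ref{SLLN}]
Almost surely $\Gamma_k/k\to1/\lambda$ and $S(\Gamma_k)/k\to\mu/\lambda$. By Lemma \ref{iid} and the strong law for non-negative variables, $\EE[L_1]=1/\lambda$ and $\EE[T_1]=\mu/\lambda$. So $C=\lambda\EE[W_1]$ lies in $[c,\mu]$, by \eqref{order}. Now \eqref{density}, \eqref{sandwich} and the strong law give $w_{0,n}/n\to C$ a.s. Finally $0\le w_{0,n}^+/n\le S(n)/n$, and the averages $S(n)/n$ are uniformly integrable. This gives convergence in $\mathcal L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}

By \eqref{order}, a second moment for $T_1$ will control both the length and the weight of a cycle. We obtain it from the following classical converse to the central limit theorem, whose standard proof we recall.

\begin{lemma}\label{converse}
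Let $\xi_1,\xi_2,\dots$ be i.i.d.\ real random variables. If the sequence $(\xi_1+\dots+\xi_k)/\sqrt k$ is tight, then $\EE[\xi_1^2]<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $\xi_1$. By tightness there is $\delta>0$ with $|\varphi(\delta/\sqrt k)|^k\ge1/2$ for all $k$. Since $1-r\le-\log r$,
\[
k\,\EE\Big[1-\cos\frac{\delta(\xi_1-\xi_2)}{\sqrt k}\Big]=k\big(1-|\varphi(\delta/\sqrt k)|^2\big)\le\log4 .
\]
Fatou's lemma gives $\EE[(\xi_1-\xi_2)^2]<\infty$. By Fubini's theorem, $\EE[(\xi_1-x)^2]<\infty$ for some real $x$.
\end{proof}

\begin{lemma}\label{variance}
If $\EE[v^3]<\infty$, there is $K<\infty$ such that $\Var S(t)\le Kt$ and $\Var N(t)\le Kt$ for all $t\ge1$.
\end{lemma}

\begin{proof}
For $S$ this follows from \eqref{Zmom}. For $N$, let $A_{x,m}\supseteq A_x$ be the event obtained by keeping only those conditions in $A_x$ whose endpoints lie in $[x-m,x+m]$. Each discarded condition concerns an interval of length greater than $m$, so
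\[
0\le\PP(A_{0,m})-\lambda\le\delta_m,\qquad\text{where}\quad
\delta_m=\sum_{l>m}\big(2q_l+l\,\PP(v\ge cl)\big).
\]
By Lemma \ref{lower} and the third moment assumption,
\[
\sum_{m\ge0}\delta_m=\sum_{l\ge1}\big(2lq_l+l^2\,\PP(v\ge cl)\big)<\infty .
\]
For $d\ge1$ and $m=\lfloor d/2\rfloor$, the events $A_{0,m}$ and $A_{d,m}$ depend on disjoint sets of edges. Hence
\[
\PP(A_0\cap A_d)-\lambda^2\le\PP(A_{0,m})^2-\lambda^2\le2\delta_{m}.
\]
Summing the covariances gives $\Var N(t)\le\lceil t\rceil\big(1+8\sum_{m\ge0}\delta_m\big)$.
\end{proof}

\begin{proposition}\label{second}
If $\EE[v^3]<\infty$, then $\EE[T_1^2]<\infty$.
\end{proposition}

\begin{proof}
Fix $a>0$ and, for large $k$, put $t_\pm=k/\lambda\pm a\sqrt k$. Consider the four inequalities
\[
N(t_-)<k<N(t_+),\qquad |S(t_\pm)-\mu t_\pm|\le a\sqrt k .
\]
We have $\EE N(t)=\lambda\lceil t\rceil$ and $\EE S(t)=\mu\lceil t\rceil$. By Lemma \ref{variance} and Chebyshev's inequality, each of the four fails with probability at most $K/(\lambda^3a^2)+o(1)$ as $k\to\infty$.

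Suppose that they all hold. Since $N$ is non-decreasing and $N(\Gamma_k)=k$, we have $t_-<\Gamma_k<t_+$. Since $S$ is non-decreasing, it follows that $|S(\Gamma_k)-\mu k/\lambda|\le(\mu+1)a\sqrt k$. As $a$ is arbitrary, the sequence
\[
\frac1{\sqrt k}\sum_{j=1}^k\Big(T_j-\frac\mu\lambda\Big)=\frac{S(\Gamma_k)-\mu k/\lambda}{\sqrt k}-\frac{S(\Gamma_0)}{\sqrt k}
\]
is tight. Lemmas \ref{iid} and \ref{converse} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Let $X_k=W_k-CL_k$. For $k\ge1$ these variables are i.i.d.\ with mean $0$ and variance $\sigma^2$. By Proposition \ref{second} and \eqref{order}, $W_1$ and $L_1$ are square-integrable, so $\sigma^2<\infty$. From \eqref{sandwich} and $N(m)\le m$,
\[
\max_{0\le m\le n}\Big|w^+_{0,m}-Cm-\sum_{k=1}^{N(m)}X_k\Big|\le|X_0|+\max_{0\le k\le n}(W_k+CL_k).
\]
The right-hand side is $o(\sqrt n)$ a.s., by square-integrability and the Borel--Cantelli lemma. By \eqref{density}, $N([nt])/n\to\lambda t$ a.s., uniformly for $t$ in compact sets. Donsker's theorem and the random time change lemma \cite[Section 14]{Bil} therefore show that $n^{-1/2}\sum_{k=1}^{N([nt])}X_k$ converges weakly in $D[0,\infty)$ to $\sigma B(\lambda t)$, where $B$ is standard Brownian motion. Hence so does $n^{-1/2}(w^+_{0,[nt]}-Cnt)$.

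It remains to check that $\sigma>0$. The event
\[
H=A_0^{--}\cap A_0^{-+}\cap A_1^{-+}\cap A_1^{++}
\]
is independent of $u_{0,1}$ and has probability at least $\lambda\PP(A_1^{-+})>0$. On $H\cap\{u_{0,1}\ge c\}$ both $0$ and $1$ are renewal points, so $X_1=u_{0,1}-C$. Suppose that $\sigma=0$. Since $C\ge c$, it follows that $u\le C$ a.s. Then $W_k=CL_k$ is possible only if every nearest-neighbour edge of the $k$th cycle is present with weight $C$. So a.s.\ $u_{x,x+1}=C$ for all $x\ge\Gamma_0$. This forces $\PP(u=C)=1$, which is the excluded deterministic case.
\end{proof}

\begin{remark}
Lemma \ref{converse} also shows that the third moment is necessary, with no regularity assumption on the tail. Suppose that $\EE[v^2]<\infty=\EE[v^3]$. On $A_0\cap A_l\cap\{u_{0,l}>Cl\}$ we have $\Gamma_0=0$, $\Gamma_1=l$ and $X_1\ge u_{0,l}-Cl$. The event $A_0\cap A_l$ is increasing in $u_{0,l}$, so Harris's inequality in this one variable gives
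\[
\EE[X_1^2]\ge\sum_{l\ge1}\PP(A_0\cap A_l)\,\EE\big[((u-Cl)^+)^2\big].
\]
The sum is infinite, because $\PP(A_0\cap A_l)\to\lambda^2$ by mixing of the i.i.d.\ rows. By Lemma \ref{converse}, $(w_{0,\Gamma_k}-C\Gamma_k)/\sqrt k$ is not tight. Since $\Gamma_k/k\to1/\lambda$, neither is $\max_{m\le n}|w^+_{0,m}-Cm|/\sqrt n$.
\end{remark}

\section{Proofs for the case $\EE[v^2]=\infty$}\label{sec:infinite}

Assume \eqref{RV} and put $\beta_n=p^{1/s}b_n$. We use two standard facts about regular variation \cite[Section 1.5]{BGT}, the second being Karamata's theorem: for $t>0$, as $n\to\infty$ and $x\to\infty$,
\begin{equation}\label{RVfacts}
p\binom{n+1}{2}\bar F(t\beta_n)\to t^{-s},\qquad
\int_0^x\bar F(y)^{1/2}\,dy\sim\frac{x\bar F(x)^{1/2}}{1-s/2}.
\end{equation}

\subsection{Truncation}

For $\eps>0$, define $w^\eps$ in the same way as $w$, using only the finitely many $i$ with $M_i>\eps$. Then $w^\eps\uparrow w$ as $\eps\downarrow0$. Call an edge $e$ in $[0,n]$ \emph{heavy} if $u_e>\eps\beta_n$, and set
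\[
w_n^\eps=\frac1{\beta_n}\max_J\sum_{e\in J,\ e\text{ heavy}}v_e,\qquad
R_n^\eps=\frac1{\beta_n}\max_J\sum_{e\in J}\min(v_e,\eps\beta_n),
\]
where $J$ runs over compatible families of edges in $[0,n]$, present or not. Splitting a family of present edges into its heavy edges and the rest gives, for all $\delta,\eps>0$,
\begin{equation}\label{split}
w_{0,n}/\beta_n\le w_n^\eps+R_n^\eps,\qquad w_n^\delta\le w_n^\eps+R_n^\eps .
\end{equation}

\begin{lemma}\label{light}
There is a constant $K'$ such that $\limsup_n\EE[R_n^\eps]\le K'\eps^{1-s/2}$ for all $\eps>0$.
\end{lemma}

\begin{proof}
Let $\Lambda(y)$ be the largest size of a compatible family of edges in $[0,n]$ with $v_e>y$, and let $l=\bar F(y)^{-1/2}$. Such a family has at most $n/l$ edges longer than $l$, and $[0,n]$ contains at most $nl$ edges of length at most $l$. So $\EE[\Lambda(y)]\le n/l+nl\bar F(y)=2n\bar F(y)^{1/2}$. Since $\beta_nR_n^\eps\le\int_0^{\eps\beta_n}\Lambda(y)\,dy$, we get from \eqref{RVfacts} that
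\[
\EE[R_n^\eps]\le\frac{2n}{\beta_n}\int_0^{\eps\beta_n}\bar F(y)^{1/2}\,dy\ \longrightarrow\ \frac{2\sqrt{2/p}}{1-s/2}\,\eps^{1-s/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{poisson}
For each $\eps>0$, $w_n^\eps\to w^\eps$ in distribution and $\PP(w_{0,n}\ge\beta_nw_n^\eps)\to1$.
\end{lemma}

\begin{proof}
By \eqref{RVfacts}, the binomial number of heavy edges converges in law to a Poisson variable with mean $\eps^{-s}$. Given this number, their positions are a uniform sample without replacement. Their weights are independent of the positions and are i.i.d., with the law of $v$ given $v>\eps\beta_n$. Divide the positions by $n$ and the weights by $\beta_n$. The positions then converge in law to independent copies of $Y_1$, and the weights to i.i.d.\ variables with tail $(t/\eps)^{-s}$, $t\ge\eps$. This limit is the law of the configuration $\{(Y_i,M_i):M_i>\eps\}$.

In the limit, the endpoints of the intervals and the points $0,1$ are a.s.\ all distinct. Near such a configuration compatibility does not change, so the maximal weight is continuous there. This proves the first claim.

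It also follows that, with probability tending to $1$, the endpoints of the heavy edges and the points $0,n$ are at mutual distances at least $\sqrt n$. The probability that some two vertices of $[0,n]$ this far apart are not joined by a path of two present edges is at most $n^2(1-p^2)^{\sqrt n-1}$, which tends to $0$. Outside these exceptional events, every compatible family of heavy edges extends to a path from $0$ to $n$. This proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{heavy}}

By \eqref{split} with $\eps=1$, the two lemmas and Markov's inequality, for all $a,\delta>0$,
\[
\PP(w^\delta>2a)\le\liminf_n\PP(w_n^\delta>2a)\le\PP(w^1\ge a)+K'/a .
\]
Letting $\delta\downarrow0$ and then $a\to\infty$ shows that $w<\infty$ a.s. The same ingredients give, for all $a,\eps>0$,
\[
\limsup_n\PP\big(|w_{0,n}/\beta_n-w_n^\eps|>a\big)\le K'\eps^{1-s/2}/a,
\]
and the right-hand side tends to $0$ with $\eps$. Since $w_n^\eps\to w^\eps$ in distribution as $n\to\infty$, and $w^\eps\to w$ a.s.\ as $\eps\downarrow0$, it follows that $w_{0,n}/\beta_n\to w$ in distribution \cite[Theorem 3.2]{Bil}. \qed

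\begin{thebibliography}{99}

\bibitem{BLL} W.~Bednorz, K.~{\L}atuszy\'nski and R.~Lata{\l}a. A regeneration proof of the central limit theorem for uniformly ergodic Markov chains. \emph{Electron. Commun. Probab.} 13 (2008), 85--98.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CD} S.~Chatterjee and P.~S. Dey. Scaling limit and universality for one-dimensional long-range first-passage metric in the linear-growth regime. arXiv:2610.37180, 2026.

\bibitem{DFK} D.~Denisov, S.~Foss and T.~Konstantopoulos. Limit theorems for a random directed slab graph. \emph{Ann. Appl. Probab.} 22 (2012), 702--733.

\bibitem{FK03} S.~Foss and T.~Konstantopoulos. Extended renovation theory and limit theorems for stochastic ordered graphs. \emph{Markov Process. Related Fields} 9 (2003), 413--468.

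\bibitem{FK18} S.~Foss and T.~Konstantopoulos. Limiting properties of random graph models with vertex and edge weights. \emph{J. Stat. Phys.} (2018). arXiv:1808.02726.

\bibitem{FKMR} S.~Foss, T.~Konstantopoulos, B.~Mallein and S.~Ramassamy. Last passage percolation and limit theorems in Barak--Erd\H{o}s directed random graphs and related models. arXiv:2312.02884, 2023.

\bibitem{FMS} S.~Foss, J.~B. Martin and P.~Schmidt. Long-range last-passage percolation on the line. \emph{Ann. Appl. Probab.} 24 (2014), 198--234. Statements are numbered as in arXiv:1104.2420.

\bibitem{GW} P.~W. Glynn and W.~Whitt. Necessary conditions in limit theorems for cumulative processes. \emph{Stochastic Process. Appl.} 98 (2002), 199--209.

\bibitem{HM} B.~Hambly and J.~B. Martin. Heavy tails in last-passage percolation. \emph{Probab. Theory Related Fields} 137 (2007), 227--275.

\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

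\bibitem{Mar} J.~B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.} 98 (2002), 43--66.

\end{thebibliography}

\end{document}
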